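\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Group Selection Achieves the Optimal User Scaling for Opportunistic Interference Alignment in Multi-cell Uplink Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $K$-cell uplink networks in which each base station has $M$ antennas and selects $S\le M$ single-stream users out of $N$ users with $L$ antennas each. The best known sufficient condition for achieving $KS$ degrees-of-freedom (DoFs) is $N=\omega(\SNR^{(K-1)S-L+1})$, due to Jung, Park, and Shin for $L=1$ and to Yang \emph{et al.} in general. We determine the optimal exponent for all $K$, $M$, $L$, and $S$. When the cells schedule independently, as in those works, it is the positive part of
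\[
\min\Big\{(K-1)S,\ \frac1S\sum_{j=1}^{K-1}(S-r_j)(M-r_j)\Big\}-L+1,
\]
where the integers $r_j$ split $M-S$ as evenly as possible. When the cells schedule jointly, it is the positive part of $KS-M-L+1$. Both exponents are achieved with zero-forcing receivers and no dimension expansion, by selecting users that are aligned with one another. Both converses hold for arbitrary codes and decoders.
\end{abstract}

\begin{IEEEkeywords}
Degrees-of-freedom (DoFs), interfering multiple-access channel, opportunistic interference alignment (OIA), user scaling law, user scheduling.
\end{IEEEkeywords}

\section{Introduction}

Inter-cell interference limits the rate of a cellular uplink at high signal-to-noise ratio (SNR). Interference alignment (IA)~\cite{CJ} can remove most of this loss~\cite{SuhTse,Motahari,SY}, but it generally relies on global channel state information (CSI) at the transmitters, together with long symbol extensions or finely structured constellations.

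A large user population offers another route. In the opportunistic IA (OIA) of Jung, Park, and Shin~\cite{JPS}, each of $K$ base stations (BSs) with $M$ antennas announces an interference subspace of dimension $M-S$. Each cell then activates the $S$ single-antenna users whose cross-channels are closest to these subspaces. The main theorem of~\cite{JPS} states that $KS$ degrees-of-freedom (DoFs) are achieved if the number of users per cell satisfies $N=\omega(\SNR^{(K-1)S})$. For users with $L$ antennas, Yang, Shin, Jung, and Paulraj~\cite{YSJP} lowered the exponent to $(K-1)S-L+1$ by beamforming. To our knowledge, this is the smallest exponent known for the uplink.

The same exponent has been obtained in the downlink~\cite{ODIA}, following the work of Lee, Choi, and Rao~\cite{LCR}, in which each receiver adapts its nulling direction to its own interference. Tajer and Wang~\cite{TW} studied the joint selection of links in an interference network and gave sufficient and necessary scaling conditions, which do not match. User selection for IA in two cells, done separately in each cell, was studied in~\cite{GKO}. The idea of prescribing only the dimension of an interference subspace appears in the beamforming design of~\cite{PL}.

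In this paper, we find the optimal exponent in the model of~\cite{JPS,YSJP}. We do so both for \emph{decentralized} schedulers, where each cell decides from the channels of its own users, and for \emph{coordinated} schedulers, where the cells decide jointly. The gain comes from selecting users in groups. A BS only needs its interference to have low rank, and fixing the subspace in advance can be a much stronger requirement. For example, let $K=3$, $M=8$, $S=3$, and $L=1$. The exponent in~\cite{JPS} is $6$, whereas the optimal exponent is $2$ without coordination and $1$ with it.

The main difficulty is the decentralized converse. It requires a sharp limit on how spread out independent matrices can be when their concatenation is nearly of low rank (Lemma~\ref{lem:blocks}). This converse also identifies exactly the parameters for which the exponent of~\cite{JPS,YSJP} cannot be improved without coordination.

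Section~\ref{sec:model} gives the model. Sections~\ref{sec:ach} and~\ref{sec:conv} prove the achievability and converse results. Section~\ref{sec:disc} evaluates the exponents, treats schemes with more active users, and compares the protocols with earlier ones. Section~\ref{sec:concl} concludes.

We write $[n]=\{1,\dots,n\}$ and $x^+=\max(x,0)$. The singular values of a matrix are $\sigma_1\ge\sigma_2\ge\cdots$, padded with zeros. The symbols $\|\cdot\|$, $\preceq$, and $\vol$ denote the spectral norm, the positive semidefinite order, and Lebesgue measure. Dimensions are complex. Positive constants $c$ and $C$ may change from line to line and depend only on fixed parameters, never on the SNR, on $N$, or on the accuracy $\epsilon$ used below.

\section{System and Channel Models}\label{sec:model}

There are $K\ge2$ cells, each with one $M$-antenna BS and $N$ users having $L\ge1$ antennas. The channel from user $u$ of cell $k$ to BS $i$ is $H^{(k)}_{i,u}\in\CC^{M\times L}$. All entries are independent $\mathcal{CN}(0,1)$ variables and stay constant during a transmission. The model of~\cite{JPS} is the case $L=1$.

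In each cell $k$, a scheduler selects $S\le M$ distinct users $\pi_k(1),\dots,\pi_k(S)$ and unit-norm beams $w^{(k)}_1,\dots,w^{(k)}_S\in\CC^L$. BS $i$ receives
\begin{equation}
y_i=\sum_{k=1}^K G_{ik}x_k+z_i,\qquad
G_{ik}=\big[H^{(k)}_{i,\pi_k(1)}w^{(k)}_1\ \cdots\ H^{(k)}_{i,\pi_k(S)}w^{(k)}_S\big],
\end{equation}
where $z_i\sim\mathcal{CN}(0,I)$. The entries of $x_k\in\CC^S$ carry independent messages for BS $k$, each with average power at most $\rho=\SNR$. We write $D_i=G_{ii}$ for the desired channel matrix and $G_i=[G_{ik}]_{k\ne i}$ for the $M\times(K-1)S$ interference matrix.

A \emph{coordinated} scheduler may use all channels. A scheduler is \emph{decentralized} if its choices in cell $k$ depend only on the channels from the users of cell $k$ to the $K$ BSs, and on shared randomness independent of the channels. The protocols of~\cite{JPS,YSJP} are decentralized.

An event holds with high probability (whp) if its probability tends to one as $\rho\to\infty$. We say that $KS$ DoFs are achieved if, for every $\delta>0$, the sum rate is at least $(KS-\delta)\log\rho$ whp. We assume $KS>M$, since zero-forcing (ZF) alone suffices otherwise. Put
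\[
J=K-1,\qquad m=M-S,
\]
and let $r_1,\dots,r_J$ be nonnegative integers that sum to $m$ and differ by at most one. Since $m<JS$, we have $r_j\le S$. Define
\begin{align}
\kappa_{\rm d}&=\min\Big\{JS^2,\ \sum_{j=1}^J(S-r_j)(M-r_j)\Big\},
&\tau_{\rm d}&=(\kappa_{\rm d}/S-L+1)^+,\label{eq:kd}\\
\kappa_{\rm c}&=S(KS-M),
&\tau_{\rm c}&=(\kappa_{\rm c}/S-L+1)^+.
\end{align}
We write $(\kappa,\tau)$ for $(\kappa_{\rm d},\tau_{\rm d})$ in the decentralized case and for $(\kappa_{\rm c},\tau_{\rm c})$ in the coordinated case.

\section{Achievability Result}\label{sec:ach}

\subsection{Group Selection in $K$-cell Uplink Networks}\label{sec:protocol}

Stack the effective channels of each selected user to the $K$ BSs into a vector in $\CC^{KM}$. Each protocol looks for a tuple of such vectors near a target variety. Recall that the $p\times q$ matrices of rank at most $r\le\min(p,q)$ form an irreducible variety of codimension $(p-r)(q-r)$, and that products of irreducible varieties are irreducible.

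\subsubsection{Decentralized Protocol}
If the second term attains the minimum in~\eqref{eq:kd}, the target of cell $k$ is
\[
\mathcal V_k=\{\rank G_{k+j,k}\le r_j\ \text{ for all } j\in[J]\}\subset(\CC^{KM})^S,
\]
with cell indices taken modulo $K$. Otherwise, $\mathcal V_k$ is the linear space on which the first $S$ rows of $G_{ik}$ vanish for all $i\ne k$, which is the target used in~\cite{JPS}. In either case $\mathcal V_k$ has codimension $\kappa_{\rm d}$. If every cell meets its target, then $\rank G_i\le m$ for all $i$.

\subsubsection{Coordinated Protocol}
The cells have the single target
\[
\mathcal V_{\rm c}=\{\rank G_i\le m\ \text{ for all } i\in[K]\}\subset(\CC^{KM})^{KS},
\]
whose codimension is $KS(JS-m)=K\kappa_{\rm c}$.

Both protocols use a reference point to keep the desired signals away from the interference. Let $D_i^*=[e_1\cdots e_S]$. Distribute the remaining unit vectors $e_{S+1},\dots,e_M$ among the matrices $G^*_{i,i-j}$, $j\in[J]$, giving $r_j$ of them to $G^*_{i,i-j}$ as columns and setting its other columns to zero. This point meets all the targets above.

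The scheduler searches for users and weight vectors, with norms in $[1,2]$, whose effective channels are within a small constant $\delta_0$ of the reference point and within $C\rho^{-1/2}$ of the target. These users send Gaussian symbols of power $\rho/4$ along their weight vectors, which respects the power constraint. BS $i$ forms the $M\times S$ matrix $U_i$ of orthonormal eigenvectors for the $S$ smallest eigenvalues of $G_iG_i^H$, and applies the ZF filter $(U_i^HD_i)^{-1}U_i^H$.

\subsection{Analysis of Achievable DoFs}

Call a variety $\mathcal V\subset(\CC^q)^n$ \emph{symmetric} if it is preserved by a group of invertible linear maps that permute the $n$ factors transitively. The next lemma says that the $n$ users then share the codimension equally.

\begin{lemma}\label{lem:select}
Let $\mathcal V\subset(\CC^q)^n$ be an irreducible symmetric variety of codimension $\nu$, and put $\tau=(\nu/n-L+1)^+$. Fix $h^*\in\mathcal V$ and $\delta_0>0$. For $\rho\ge1$, take $n$ independent pools, each of $\lceil\rho^\tau\rceil$ independent $q\times L$ standard complex Gaussian matrices. With probability at least $c$, there are matrices $H_v$, one from each pool, and vectors $w_v$ with $1\le\|w_v\|\le2$, such that $(H_vw_v)_{v\in[n]}$ is within $\delta_0$ of $h^*$ and within $C\rho^{-1/2}$ of $\mathcal V$.
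\end{lemma}

The proof is in Appendix~\ref{app:select}.

\begin{theorem}\label{thm:ach}
For either protocol and all large SNR, with probability at least $1-C\exp(-cN/\SNR^{\tau})$, each of the $KS$ streams has a signal-to-interference-and-noise ratio of at least $c\,\SNR$. Hence $KS$ DoFs are achieved by a decentralized scheduler if $N=\omega(\SNR^{\tau_{\rm d}})$, and by a coordinated scheduler if $N=\omega(\SNR^{\tau_{\rm c}})$.
\end{theorem}

\begin{IEEEproof}
Each $\mathcal V_k$ is preserved by permutations of its $S$ users. The variety $\mathcal V_{\rm c}$ is preserved by permutations within cells and by cyclic relabeling of the cells. So Lemma~\ref{lem:select} applies, with $\nu/n=\kappa/S$ in both cases.

Split the users of each cell into $t=\lfloor N/(S\lceil\rho^\tau\rceil)\rfloor$ disjoint batches of $S$ pools. The batches give $t$ independent trials, so the search fails with probability at most $K(1-c)^t$.

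If it succeeds, each $G_i$ is within $C\rho^{-1/2}$ of a matrix of rank at most $m$. Thus
\[
\|U_i^HG_i\|=\sigma_{m+1}(G_i)\le C\rho^{-1/2}.
\]
Moreover, $G_iG_i^H$ is within $O(\delta_0)$ of $\operatorname{diag}(0_S,I_m)$. For small $\delta_0$, the range of $U_i$ is therefore close to that of $D_i^*$, and $\sigma_S(U_i^HD_i)\ge1/2$. After ZF filtering, each stream has signal power $\rho/4$ and bounded interference and noise power.
\end{IEEEproof}

\begin{remark}
The number $KS-(M+L-1)$ is the excess of alignment equations over variables, per stream, in the count of Yetis \emph{et al.}~\cite{Yetis}. With coordination, each excess equation per stream costs one factor of SNR in the number of users.
\end{remark}

\section{Upper Bound for DoFs}\label{sec:conv}

Let $C_\Sigma$ be the sum capacity of the network formed by the selected users and beams. It allows arbitrary codes, block lengths, and decoders, with all channels known to all nodes. We first show that $KS$ DoFs force alignment at every BS.

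\begin{lemma}\label{lem:genie}
If the $KM\times KS$ matrix $[G_{ik}]$ has squared norm at most $\beta$, then for every $i$,
\[
C_\Sigma\le(KS-1)\log(1+2\beta\rho)+\log\big(1+\beta/\sigma^2_{m+1}(G_i)\big).
\]
\end{lemma}

Under decentralized scheduling, the $J$ blocks of $G_i$ are independent given the shared randomness. The following lemma measures what this independence costs.

\begin{lemma}\label{lem:blocks}
For every $\eta>0$ there is $C=C(K,M,S,\eta)$ with the following property. Let $X_1,\dots,X_J$ be independent random complex $M\times S$ matrices such that $\|X_j\|\le1$ and $X_j$ has a density bounded by $\Lambda_j$. Then, for $0<\epsilon<1$,
\[
\big(\Pr\{\sigma_{m+1}([X_1\cdots X_J])\le\epsilon\}\big)^{JS}
\le C\epsilon^{2\kappa_{\rm d}-\eta}\prod_{j=1}^J\Lambda_j .
\]
\end{lemma}

The lemmas are proved in Appendices~\ref{app:genie} and~\ref{app:blocks}.

\begin{theorem}\label{thm:conv}
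Consider either class of schedulers, and suppose that $N\le\SNR^\alpha$ with $0<\alpha<\tau$. For every scheduler in the class and every $\delta>0$, whp,
\[
C_\Sigma\le\Big(KS-1+\frac{\alpha}{\tau}+\delta\Big)\log\SNR .
\]
In particular, achieving $KS$ DoFs requires $\liminf\log N/\log\SNR\ge\tau$, so both exponents in Theorem~\ref{thm:ach} are optimal.
\end{theorem}

\begin{IEEEproof}
The argument applies along any sequence $\rho\to\infty$. Fix $\theta\in(\alpha/\tau,\alpha/\tau+\delta)$ and put $\epsilon=\rho^{-\theta/2}$. By the union bound, the event $\mathcal B$ that all channel matrices have norm at most $\log\rho$ holds whp. By Lemma~\ref{lem:genie} with $\beta=C\log^2\rho$, it suffices to show that
\[
\mathcal F=\mathcal B\cap\{\sigma_{m+1}(G_i)\le\epsilon\ \text{ for all } i\}
\]
has vanishing probability.

The phases of the beams do not affect singular values. Up to phase, each beam is within $\epsilon$ of a member of a fixed set of at most $C\epsilon^{-2(L-1)}$ unit vectors. Replace each beam by such a member, divide the resulting matrix $G_{ik}$ by $C\log\rho$, and call the result $X_{ik}$. For a suitable $C$, on $\mathcal F$ we have
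\begin{equation}\label{eq:aligned}
\|X_{ik}\|\le1\ \ (k\ne i),\qquad \sigma_{m+1}([X_{ik}]_{k\ne i})\le\epsilon
\end{equation}
for every $i$.

Each cell has at most $(CN\epsilon^{-2(L-1)})^S$ choices of users and quantized beams. For any fixed choice, the entries of the $X_{ik}$ are independent Gaussians with variance $(C\log\rho)^{-2}$. Summing over the choices shows that the tuple $(X_{ik})_{i\ne k}$ has a density $f_k\le\Lambda$, that each $X_{ik}$ has a density $f_{ik}\le\Lambda$, and that the joint density of all cross blocks is at most $\Lambda^K$, where
\begin{equation}\label{eq:budget}
\Lambda=\rho^{o(1)}\big(\rho^\alpha\epsilon^{-2(L-1)}\big)^S,\qquad\text{so that}\qquad
\Lambda\epsilon^{2\kappa}=\rho^{-S(\theta\tau-\alpha)+o(1)}.
\end{equation}

\emph{Coordinated case.} The $m$-dimensional subspaces of $\CC^M$ have an $\epsilon$-net of size $C\epsilon^{-2mS}$. If~\eqref{eq:aligned} holds at BS $i$, all $JS$ columns lie within $C\epsilon$ of one member of the net. Such matrices have volume at most $C\epsilon^{-2mS}\epsilon^{2JS^2}=C\epsilon^{2\kappa_{\rm c}}$, as in the outage calculation of~\cite{ZT}. Hence $\Pr(\mathcal F)\le(C\Lambda\epsilon^{2\kappa_{\rm c}})^K\to0$.

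\emph{Decentralized case.} Suppose that $\Pr(\mathcal F)\ge\gamma>0$ along a subsequence. For each $\rho$, fix a value of the shared randomness for which this remains true. The tuples $(X_{ik})_{i\ne k}$ are then independent over $k$.

The ratio $\prod_{i\ne k}f_{ik}(X_{ik})/f_k((X_{ik})_{i\ne k})$ has mean at most one. By Markov's inequality, whp $\prod_{i\ne k}f_{ik}(X_{ik})\le\Lambda\log\rho$ for every $k$. Multiplying over $k$ and regrouping by BS shows that whp some $i$ satisfies
\[
\prod_{k\ne i}f_{ik}(X_{ik})\le\Lambda\log\rho .
\]
Also, $\Pr\{\|X_{ik}\|\le1,\ f_{ik}(X_{ik})<1/\rho\}\le C/\rho$, and $[1/\rho,\Lambda]$ meets only $O(\log\rho)$ dyadic intervals. By the pigeonhole principle, there are a fixed $i$ and fixed numbers $\lambda_k$ with $\prod_{k\ne i}\lambda_k\le2^J\Lambda\log\rho$ such that, with probability at least $p=c(\log\rho)^{-J}$, \eqref{eq:aligned} holds and $f_{ik}(X_{ik})\le\lambda_k$ for all $k\ne i$.

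Condition each $X_{ik}$ on its own event $\{\|X_{ik}\|\le1,\ f_{ik}(X_{ik})\le\lambda_k\}$. The blocks stay independent, their densities are at most $\lambda_k/p$, and~\eqref{eq:aligned} still has probability at least $p$. Lemma~\ref{lem:blocks} gives
\[
p^{JS+J}\le C\epsilon^{2\kappa_{\rm d}-\eta}\Lambda\log\rho .
\]
The left side is $\rho^{-o(1)}$, which contradicts~\eqref{eq:budget} for small $\eta$.
\end{IEEEproof}

\begin{remark}
Suppose that the exponent $(K-1)S-L+1$ of~\cite{JPS,YSJP} is positive. With coordination, it is optimal if and only if $S=M$. Without coordination, expanding~\eqref{eq:kd} shows that it can be lowered if and only if
\[
m^2-\sum_jr_j^2>(K-3)Sm .
\]
For $K=2$ this means $S<M$, and for $K=3$ it means $S\le M-2$. For $K=2$ we also have $\tau_{\rm d}=\tau_{\rm c}$, so coordination brings no further gain.
\end{remark}

\section{Discussions}\label{sec:disc}

\subsection{Numerical Evaluation}

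The table lists the exponents for $M=8$ and $L=1$. Its first three cases are the networks simulated in~\cite{JPS}.
\begin{center}
\begin{tabular}{l|ccccccc}
$(K,S)$&$(2,5)$&$(2,6)$&$(2,7)$&$(3,3)$&$(3,4)$&$(4,3)$&$(4,4)$\\ \hline
Exponent of~\cite{JPS}&5&6&7&6&8&9&12\\
$\tau_{\rm d}$&2&4&6&2&6&$26/3$&12\\
$\tau_{\rm c}$&2&4&6&1&4&4&8
\end{tabular}
\end{center}
For every $K$, the earlier exponent can exceed $\tau_{\rm d}$ by an arbitrarily large factor. Indeed, take $L=1$ and $M=KS-K+1$. Then $r_j=S-1$ and $\tau_{\rm d}\le(K-1)^2$ for all $S$, while the earlier exponent is $(K-1)S$.

\subsection{Extension to More Active Users}

One may hope to go below $\tau_{\rm c}$ by activating more users, sending several streams per user, or controlling powers. This does not help under conventional Gaussian signaling.

\begin{theorem}\label{thm:tin}
Let $N\le\SNR^\alpha$ for a fixed $\alpha>0$. Suppose that any number of users transmit with i.i.d.\ circularly symmetric Gaussian codebooks. Their $L\times L$ covariance matrices may depend on all channels, subject to a total power of at most $S\cdot\SNR$ per cell. If each BS decodes its own users jointly and treats the other cells as noise, then whp the sum rate is at most
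\[
(M+L-1+\alpha)\log\SNR+O(\log\log\SNR).
\]
\end{theorem}

The proof is in Appendix~\ref{app:tin}. Within this class, too, $KS$ DoFs require $\alpha\ge\tau_{\rm c}$.

\subsection{Comparison with the Existing Methods}

As in~\cite{JPS,YSJP}, our protocols use ZF receivers and no dimension expansion, and no user needs the channel of another user. The smaller exponents have a cost in feedback and search. A user reports its local channels instead of one leakage value, the scheduler examines up to $N^S$ groups per cell ($N^{KS}$ in all with coordination), and each BS must know the covariance of its interference.

Theorem~\ref{thm:conv} allows arbitrary codes with $S$ active users per cell, and Theorem~\ref{thm:tin} allows any number of active users with Gaussian codes. Some such restriction is needed. With many active users, global transmit CSI, and asymptotic IA, the interference-free DoFs can be approached with $N$ independent of the SNR~\cite{SuhTse,Motahari,SY}. We also do not claim that the DoF bound of Theorem~\ref{thm:conv} is tight below the threshold.

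\section{Conclusion}\label{sec:concl}

The optimal user scaling exponent for achieving $KS$ DoFs with $S$ selected users per cell is $\tau_{\rm d}$ under decentralized scheduling and $\tau_{\rm c}$ under coordinated scheduling. Without coordination, one of two simple targets is always optimal: either the interference subspaces are fixed in advance, or each cell makes its own interference have low rank. With coordination, the exponent of fixed-subspace OIA is reduced by $M-S$, down to a minimum of zero.

\appendix

\subsection{Proof of Lemma~\ref{lem:select}}\label{app:select}

We combine a tangent space argument, of the kind used for IA feasibility~\cite{BCT,RLL}, with the second moment method for balanced subgraphs~\cite{ER}.

Write $H_v=[a_v\ B_v]$ and $w_v=(1,u_v^T)^T$, so that $H_vw_v=a_v+B_vu_v$. At a smooth point $h\in\mathcal V$, let $\mathcal N=(\CC^q)^n/T_h\mathcal V$, which has dimension $\nu$. Let $E_v\subset\mathcal N$ be the image of the $v$th factor. Let $W\subset\mathcal N$ be spanned by the images of the columns of all the $B_v$, each placed in its own factor. For $I\subset[n]$, put
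\[
f(I)=\dim\sum_{v\in I}E_v,\qquad g(I)=\dim\Big(W+\sum_{v\in I}E_v\Big).
\]
These are ranks of matrices with polynomial entries in $(h,B)$. By irreducibility, they all take their maximal values on a dense set. Choose $(h^0,B^0)$ in this set with $\|h^0-h^*\|<\delta_0/2$. The maximal values are invariant under the symmetry group.

A submodular function $\phi$ with $\phi(\emptyset)=0$ satisfies $\phi(I)\ge\sum_{v\in I}(\phi([v])-\phi([v-1]))$. If $\phi$ is invariant under a transitive permutation group, averaging over the images of $I$ gives
\begin{equation}\label{eq:share}
\phi(I)\ge|I|\,\phi([n])/n .
\end{equation}
In particular, $f(I)\ge|I|\nu/n$.

Rado's theorem~\cite[Sec.~11.2]{Oxley} states that the largest dimension spanned by one vector from each of the subspaces $F_1,\dots,F_t$ is $\min_{I\subset[t]}\{\dim\sum_{s\in I}F_s+t-|I|\}$. Applying it to $L-1$ copies of each $E_v$ gives
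\[
\dim W=\min_{I\subset[n]}\{f(I)+(n-|I|)(L-1)\}=\min\{\nu,n(L-1)\}=\nu-n\tau .
\]
Now~\eqref{eq:share}, applied to $g-\dim W$, yields $g(I)-\dim W\ge|I|\tau$.

Near $h^0$, the variety is the zero set of a holomorphic map $F$ into $\mathcal N$ whose derivative at $h^0$ is the quotient map. Split $F=(F',F'')$ along $W$ and a complement. At $H^0=(h^0,B^0)$ and $u=0$, the derivative of $F'(a+Bu)$ in $u$ is onto $W$. The implicit function theorem gives a holomorphic map $u(H)$ near $H^0$ with $u(H^0)=0$ and $F'(a+Bu(H))=0$. Put
\[
\Phi(H)=F''(a+Bu(H))\in\CC^{n\tau}.
\]
At $H^0$ we have $\Phi=0$ and $d\Phi=dF''(da)$. Hence the derivative of $\Phi$ in $(H_v)_{v\in I}$ has rank $g(I)-\dim W\ge|I|\tau$.

Call $H$ \emph{good} if it lies in a small fixed neighborhood of $H^0$ and $\|\Phi(H)\|\le\rho^{-1/2}$. A good tuple satisfies the conclusion of the lemma. Since $\Phi$ is a submersion at $H^0$, a Gaussian tuple is good with probability at least $c\rho^{-n\tau}$. For each $I$, the rank bound lets us use $\lceil|I|\tau\rceil$ components of $\Phi$ as local coordinates in place of as many entries of $(H_v)_{v\in I}$. Therefore
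\[
\Pr\{H\text{ is good}\mid (H_v)_{v\notin I}\}\le C\rho^{-|I|\tau}.
\]

Let $Y$ count the good tuples formed from the pools. Then $\EE Y\ge c$. Classifying pairs of tuples by the set $I$ of positions where they differ, we obtain
\[
\EE Y^2\le\EE Y\sum_{I\subset[n]}\lceil\rho^\tau\rceil^{|I|}\,C\rho^{-|I|\tau}\le C\,\EE Y .
\]
Thus $\Pr\{Y>0\}\ge(\EE Y)^2/\EE Y^2\ge c$. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:genie}}\label{app:genie}

This is a genie-aided bound in the style of~\cite{ETW}. Consider a code of length $T$ with sum rate $R_\Sigma$ and vanishing error probability; all signals below are sequences of length $T$. Let $x'$ collect the $JS$ inputs outside cell $i$. Put $y'=G_ix'+z_i$ and $\tilde y=x'+\tilde z$, where $\tilde z$ is independent noise with covariance $\beta^{-1}I$.

Given $x_i$, the outputs of the other BSs are degraded versions of $\tilde y$. By Fano's inequality,
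\begin{align*}
T(R_\Sigma-o(1))&\le I(x_i;y_i)+I(x';y',\tilde y)\\
&=h(y_i)-h(z_i)+h(\tilde y\mid y')-h(\tilde z),
\end{align*}
where we used $h(y_i\mid x_i)=h(y')$. The inputs are independent, so their time-averaged covariance is at most $\rho I$. Hence
\[
h(y_i)-h(z_i)\le T\log\det(I+\rho G_iG_i^H+\rho D_iD_i^H).
\]
Subtract from $\tilde y$ the linear minimum mean-square error estimate of $x'$ from $y'$ designed for input covariance $\rho I$. The remainder has time-averaged covariance at most $\beta^{-1}I+\rho(I+\rho G_i^HG_i)^{-1}$. Therefore
\[
h(\tilde y\mid y')-h(\tilde z)\le T\big[JS\log(1+2\beta\rho)-\log\det(I+\rho G_iG_i^H)\big].
\]
Adding the two bounds gives
\[
C_\Sigma\le JS\log(1+2\beta\rho)+\log\det\big(I+\rho D_i^H(I+\rho G_iG_i^H)^{-1}D_i\big).
\]
The $S$ eigenvalues of $\rho D_i^H(I+\rho G_iG_i^H)^{-1}D_i$ are at most $\beta\rho$. The smallest is at most $\beta\rho/(1+\rho\sigma_{m+1}^2(G_i))$. The lemma follows. \hfill$\blacksquare$

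\subsection{Proof of Lemma~\ref{lem:blocks}}\label{app:blocks}

For integers $0\le n_j\le S$ with $\bar n=\sum_jn_j\le m$, we first note that
\begin{equation}\label{eq:compress}
\sum_{j=1}^J(S-n_j)(S+\bar n-n_j)=JS^2+(J-2)S\bar n-\bar n^2+\sum_jn_j^2\ \ge\ \kappa_{\rm d}.
\end{equation}
Indeed, for given $\bar n$ the sum is least when the $n_j$ are as equal as possible. That least value changes by $(J-2)S-2(\bar n-\lfloor\bar n/J\rfloor)$ when $\bar n$ increases by one. These increments are nonincreasing, so the minimum occurs at $\bar n=0$ or $\bar n=m$. These give the two terms of~\eqref{eq:kd}.

The sum in~\eqref{eq:compress} is the codimension of the tuples in which each $X_j$ has rank at most $n_j$ modulo a fixed subspace of dimension $m-\bar n$. Such families are analogous to the compression spaces of~\cite{EH}. We show that independent blocks pay at least one such codimension at every scale between $\epsilon$ and $1$.

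Let $X=[X_1\cdots X_J]$, $\mathcal A=\{\sigma_{m+1}(X)\le\epsilon\}$, $p=\Pr(\mathcal A)>0$, and $d=JS-m\ge1$. Events are regarded as sets of tuples of matrices of norm at most one, and all spectral decompositions are chosen measurably. On $\mathcal A$, choose a $JS\times d$ matrix $Z=Z(X)$ with orthonormal columns and $\|XZ\|\le\epsilon$. Split it into $S\times d$ blocks $Z_j$, and put
\[
Q_j=Z_jZ_j^H+\epsilon^2I\preceq2I .
\]

\emph{Step 1: Enclosing the kernel in ellipsoids.} A \emph{system} consists of an event $\mathcal E\subset\mathcal A$ and positive definite $S\times S$ matrices $A_1,\dots,A_J$ such that
\begin{itemize}
\item $A_j$ is a function of $X_j$ alone;
\item the eigenvalues of $A_j$ are nonrandom powers of two in $[\epsilon,2]$;
\item $Q_j\preceq A_j^2$ on $\mathcal E$.
\end{itemize}
Its \emph{value} is $\Pr(\mathcal E)\prod_j(\det A_j)^{-\xi}$, where $\xi=\eta/(JS)^2$. The values are bounded. Fix a system whose value is at least half the supremum, and put $q=\Pr(\mathcal E)$. Comparison with the system $\mathcal E=\mathcal A$, $A_j=2I$ gives
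\begin{equation}\label{eq:q}
q\ge c\,p\,\epsilon^{\xi JS}.
\end{equation}

Let $T_j=A_j^{-1}Q_jA_j^{-1}$, so that $T_j\preceq I$ on $\mathcal E$. We claim that there is a constant $\delta\in(0,1)$ such that, for every $j$ and every unit vector $v=v(X_j)$, the event $\mathcal E_v=\mathcal E\cap\{\|T_j^{1/2}v\|\le\delta\}$ satisfies
\begin{equation}\label{eq:spread}
\Pr(\mathcal E_v)\le q/2 .
\end{equation}
On $\mathcal E_v$, splitting vectors along $v$ and $v^\perp$ shows that
\[
Q_j\preceq P:=2A_j\big(I-(1-\delta^2)vv^H\big)A_j .
\]
Form $A'$ from $P$ by keeping the eigenvectors and replacing each eigenvalue $\lambda$ by $\min(\sqrt{2\lambda},2)$, rounded up to a power of two. Then $A'$ depends only on $X_j$. On $\mathcal E_v$ we have $Q_j^{-1}\succeq\frac12P^{-1}+\frac14I\succeq(A')^{-2}$, and hence $\epsilon^2I\preceq Q_j\preceq(A')^2$. Also, $\det A'\le4^S\delta\det A_j$.

Since $2\delta^2A_j^2\preceq P\preceq2A_j^2$, each ordered eigenvalue of $A'$ lies between $\delta$ and $2$ times the corresponding eigenvalue of $A_j$. So $A'$ has at most $(2+\log_2(1/\delta))^S$ possible spectra. Restrict $\mathcal E_v$ to the most likely one, and redefine $A'$ to be a fixed matrix with that spectrum wherever its spectrum differs. Replacing $A_j$ by $A'$ gives a new system. Its value is at most twice that of the chosen one, so
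\[
\Pr(\mathcal E_v)\le2q\,(4^S\delta)^\xi\,(2+\log_2(1/\delta))^S .
\]
This proves~\eqref{eq:spread} for a small constant $\delta$.

\emph{Step 2: Singular values.} Let $A=\operatorname{diag}(A_1,\dots,A_J)$ have eigenvalues $\mu_1\ge\dots\ge\mu_{JS}$. On $\mathcal E$ we have $\|A^{-1}Z\|\le\sqrt J$, so $\mu_d\ge J^{-1/2}$. Define the nonrandom numbers
\[
b_i=\mu_{d+i}\quad(1\le i\le m),\qquad b_i=\epsilon\quad(m<i\le M).
\]
All of them are at least $\epsilon$. We claim that on $\mathcal E$,
\begin{equation}\label{eq:sv}
\sigma_i(XA)\le Cb_i\qquad(i\in[M]).
\end{equation}
This is clear if $i>m$ or $b_i\ge1/(2\sqrt J)$. Otherwise, take $w=w_1+w_2$, with $w_1$ in the range of $A^{-1}Z$ and $w_2$ in the span of the eigenvectors for $\mu_{d+i},\dots,\mu_{JS}$. Then
\[
J^{-1/2}\|w_1\|\le\|Aw_1\|\le2\|w\|+b_i(\|w\|+\|w_1\|),
\]
so $\|w_1\|,\|w_2\|\le C\|w\|$. The two subspaces therefore form a direct sum of dimension $JS-i+1$. On this sum,
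\[
\|XAw\|\le2\epsilon\|w_1\|+\sqrt J\,b_i\|w_2\|\le Cb_i\|w\| .
\]
The min-max principle gives~\eqref{eq:sv}.

\emph{Step 3: Fixing the other blocks.} We use dependent random choice~\cite{FS}. Fix $j$ and write $X=(x,y)$, where $x$ is block $j$ and $y$ collects the other blocks, if any. Let $\varphi(x)$ be the minimum of
\[
\Pr\{\mathcal E,\ \|T_j^{1/2}v\|>\delta\mid X_j=x\}
\]
over $v$ in a finite $\delta/2$-net of the unit sphere. By~\eqref{eq:spread}, $\EE\varphi(X_j)\ge q/2$.

Draw independent copies $y^1,\dots,y^S$ of the other blocks. By independence, their law does not depend on $x$. For fixed $x$, construct vectors $u_1,\dots,u_S$ in turn. At stage $s$, choose a unit vector $v$ orthogonal to $u_1,\dots,u_{s-1}$. With conditional probability at least $\varphi(x)$, we have $(x,y^s)\in\mathcal E$ and $\|T^{1/2}v\|>\delta/2$, where $T=T_j(x,y^s)$. In that case put $u_s=Tv/\|T^{1/2}v\|$. Then $u_su_s^H\preceq T\preceq I$ and $|v^Hu_s|>\delta/2$.

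If all stages succeed, then $|\det[u_1\cdots u_S]|\ge(\delta/2)^S$ and $\|u_s\|\le1$. Hence $\sum_sT_j(x,y^s)\succeq cI$. So, with probability at least $\varphi(x)^S$,
\begin{equation}\label{eq:span}
(x,y^s)\in\mathcal E\ \text{ for all } s,\qquad \sum_{s=1}^SQ_j(x,y^s)\succeq cA_j(x)^2 .
\end{equation}
By Fubini's theorem and Jensen's inequality, we can fix $y^1,\dots,y^S$ so that the set $\mathcal X_j$ of matrices $x$ satisfying~\eqref{eq:span} obeys
\begin{equation}\label{eq:mass}
\Lambda_j\vol(\mathcal X_j)\ge\Pr\{X_j\in\mathcal X_j\}\ge(q/2)^S .
\end{equation}

\emph{Step 4: The volume of $\mathcal X_j$.} Let $a_1\ge\dots\ge a_S$ be the eigenvalues of $A_j$. We show that
\begin{equation}\label{eq:vol}
\vol(\mathcal X_j)\le C\prod_{l<l'}\Big(\frac{a_l}{a_{l'}}\Big)^2\ \prod_{i=1}^M\prod_{l=1}^S\min\Big(1,\frac{b_i}{a_l}\Big)^2 .
\end{equation}
We pass to a subset twice and then count row by row.

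First, write $A_j(x)=U(x)\Theta U(x)^H$ with $\Theta=\operatorname{diag}(a_l)$. Let $\mathcal O$ be the set of unitary matrices $\exp\Xi$, where $\Xi$ is skew-Hermitian and $|\Xi_{ll'}|\le c\,a_{l'}/a_l$ for $l\le l'$. Its Haar measure is at least $c\prod_{l<l'}(a_{l'}/a_l)^2$. Since $\Theta^{-1}\Xi\Theta$ is bounded, $\|\Theta^{-1}O^{\pm1}\Theta\|\le C$ for all $O\in\mathcal O$. By averaging over unitary $U_*$, some set $\mathcal X'=\{x\in\mathcal X_j:U(x)\in U_*\mathcal O\}$ has volume at least $c\prod_{l<l'}(a_{l'}/a_l)^2\vol(\mathcal X_j)$. It satisfies
\begin{equation}\label{eq:comp}
\|A_j(\tilde x)^{-1}A_j(x)\|\le C\qquad(x,\tilde x\in\mathcal X').
\end{equation}

Second, let $V_i^s(x)\subset\CC^M$ be spanned by the first $i-1$ left singular vectors of $XA$ at $X=(x,y^s)$. For any subspace $V$ of dimension $i-1$ and a Haar-random orthonormal basis of $\CC^M$, consider the least distance from $V$ of a unit vector whose first $i-1$ coordinates vanish. It is almost surely positive, and its law does not depend on $V$. By a union bound over $i,s$ and averaging, there are a basis and a compact set $\mathcal X''\subset\mathcal X'$, with at least half the volume of $\mathcal X'$, such that
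\begin{equation}\label{eq:trans}
\operatorname{dist}(w,V_i^s(x))\ge c\|w\|
\end{equation}
for all $x\in\mathcal X''$, all $i$ and $s$, and all $w$ whose first $i-1$ coordinates vanish. We work in this basis.

Now let $x,\tilde x\in\mathcal X''$ have the same first $i-1$ rows, and put $\Delta=x-\tilde x$. Fix $s$, and let $X=(x,y^s)$, $\tilde X=(\tilde x,y^s)$, $Z=Z(X)$, and $\tilde A=A(\tilde X)$. Then
\[
\Delta Z_j=XZ-(\tilde X\tilde A)(\tilde A^{-1}Z).
\]
Each $A_k$ depends only on block $k$, so $\tilde A$ and $A(X)$ differ only in block $j$. Thus~\eqref{eq:comp} gives $\|\tilde A^{-1}Z\|\le C$. By $\|XZ\|\le\epsilon\le b_i$ and~\eqref{eq:sv}, every column of $\Delta Z_j$ is within $Cb_i$ of $V_i^s(\tilde x)$. Its first $i-1$ coordinates vanish, so~\eqref{eq:trans} gives $\|\Delta Z_j\|\le Cb_i$.

This holds for every $s$. Together with~\eqref{eq:span} and $\|\Delta\|\le2$, it yields $\|\Delta A_j(x)\|\le Cb_i$. Hence, once the first $i-1$ rows of a matrix in $\mathcal X''$ are given, row $i$ is confined to a set of volume at most $C\prod_l\min(1,b_i/a_l)^2$. Integrating over the rows bounds $\vol(\mathcal X'')$ and proves~\eqref{eq:vol}.

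\emph{Step 5: Summing over scales.} For $\epsilon<t\le J^{-1/2}$, let $n_j(t)$ be the number of eigenvalues of $A_j$ below $t$, and put $\bar n(t)=\sum_jn_j(t)$. Since $\mu_d\ge J^{-1/2}$, we have $\bar n(t)\le m$, and exactly $S+\bar n(t)$ of the $b_i$ are below $t$.

Apply the identity $\ln\max(1,a/b)=\int 1\{b<t\le a\}\,dt/t$ to each factor in~\eqref{eq:vol}. At scale $t$, the first product involves $n_j(S-n_j)$ pairs, and the second involves $(S+\bar n)(S-n_j)$ pairs with the opposite sign. The scales in $(J^{-1/2},2]$ contribute $O(1)$. Therefore
\[
\ln\vol(\mathcal X_j)\le C-2\int_{(\epsilon,J^{-1/2}]}\big(S-n_j(t)\big)\big(S+\bar n(t)-n_j(t)\big)\frac{dt}{t}.
\]
Summing over $j$ and using~\eqref{eq:compress} gives $\prod_j\vol(\mathcal X_j)\le C\epsilon^{2\kappa_{\rm d}}$. Finally, \eqref{eq:q} and~\eqref{eq:mass} give
\[
p^{JS}\epsilon^{\eta}\le Cq^{JS}\le C\epsilon^{2\kappa_{\rm d}}\prod_j\Lambda_j ,
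\]
as required. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:tin}}\label{app:tin}

Write $\ell$ for a factor bounded by a constant power of $\log\rho$. Whp all channel matrices have norm at most $\log\rho$, and we assume this in the deterministic reductions below.

The covariance matrices that one cell produces at the $K$ BSs, together with its total power, form a vector in a real space of dimension $KM^2+1$. By Carath\'eodory's theorem for cones, the same vector is obtained by rescaling at most $KM^2+1$ users and silencing the rest. Split each remaining user into streams $v$, with powers $p_v$, along orthonormal eigenvectors of its covariance matrix.

Let $\Sigma_i\succeq I$ be the covariance of interference plus noise at BS $i$, with eigenvalues $\lambda_{i,1}\le\dots\le\lambda_{i,M}$. The rate of cell $i$ is $\log\det(I+F^H\Sigma_i^{-1}F)$, where the columns of $F$ are the effective channels of its streams, scaled by $\sqrt{p_v}$. Expanding in principal minors bounds this determinant by
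\[
\ell\max_{|\mathcal I|\le M}\frac{\prod_{v\in\mathcal I}p_v}{\lambda_{i,1}\cdots\lambda_{i,|\mathcal I|}},
\]
where $\mathcal I$ ranges over sets of streams of cell $i$. Let $\mathcal I_i$ be a maximizer, and put $s_i=|\mathcal I_i|$ and $n=\sum_is_i$. Since $\lambda_{i,l}\ge1$, every stream in $\mathcal I_i$ has $1\le p_v\le S\rho$. We may assume $n\ge1$.

Silencing the streams outside the sets $\mathcal I_i$ only decreases the $\lambda_{i,l}$. So the sum rate is at most $\log(\ell Y)$, where
\[
Y=\frac{\prod_i\prod_{v\in\mathcal I_i}p_v}{\prod_i\det(I+U_i^HG_iP_iG_i^HU_i)} .
\]
Here $G_i$ and the diagonal matrix $P_i$ hold the effective channels and powers of the $n-s_i$ retained streams outside cell $i$, and $U_i$ is a suitable $M\times s_i$ matrix with orthonormal columns.

Round the powers to powers of two. Quantize the range of each $U_i$, and the orthonormal beams of each user up to phases, to accuracy $\rho^{-1/2}$, keeping the beams orthonormal. The quantization changes the singular values of $U_i^HG_iP_i^{1/2}$ by $O(\log\rho)$, so $Y$ changes by a factor of at most $\ell$. For given $s_1,\dots,s_K$, the number of quantized configurations is at most
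\[
\ell\,(N\rho^{L-1})^n\rho^{\sum_is_i(M-s_i)} .
\]

For a fixed configuration, the $U_i^HG_i$ are independent standard Gaussian matrices under the unconditioned channel law. The density of $U_i^HG_iP_i^{1/2}$ is thus at most $(\det P_i)^{-s_i}$. The integral of $\det(I+XX^H)^{-n}$ over $X\in\CC^{s\times(n-s)}$ is finite, being the volume of a Grassmannian. Hence
\[
\EE Y^n\le C\prod_vp_v^{\,n}\prod_i(\det P_i)^{-s_i}=C\prod_i\prod_{v\in\mathcal I_i}p_v^{\,s_i}\le C\rho^{\sum_is_i^2}.
\]
The sum of $\EE Y^n$ over the configurations is therefore at most $\ell\,(N\rho^{M+L-1})^n$. By Markov's inequality and a union bound over the finitely many $(s_1,\dots,s_K)$, whp every configuration has $Y\le\ell N\rho^{M+L-1}$. \hfill$\blacksquare$

\end{document}
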